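\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Acal}{\mathcal A}
\DeclareMathOperator{\stick}{stick}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}

\title{Realizations of links by sticks, circles and lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stick number of a link is the least number of straight segments from which the link can be built. We show that computing it from a diagram is hard for the existential theory of the reals, and hence NP-hard. This holds even if the only question is whether every component can be a triangle. We also show that some links of stick number at most $n$ need a coordinate of size $2^{2^{\Omega(n)}}$ in every integer realization with the fewest sticks, and that size $2^{2^{O(n)}}$ always suffices. The same approach shows that recognizing links of round circles is hard for the existential theory of the reals. It also gives two configurations of skew lines that are isotopic as links, but not through configurations of lines. Our links have many components, and the case of knots remains open.
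\end{abstract}

\section{Introduction and statement of results}

This paper is about building a given link from straight pieces. The number of pieces needed, the \emph{stick number}, is a classical invariant. It has been bounded in terms of the crossing number~\cite{Negami} and determined for some infinite families~\cite{ABGW,Jin}. The spaces of polygons behind it have been studied by Calvo~\cite{Calvo} and recently by Kolpakov and Rivin~\cite{KR}.

Its computational complexity has remained open. Several other problems on links are NP-hard~\cite{Lac17}, among them computing the crossing number~\cite{MSS}. To our knowledge, no hardness result was known for the stick number of either knots or links. Theorem~\ref{thm:stick} below shows that for links it is at least as hard as deciding whether a system of polynomial inequalities has a real solution.

We build on the method of McDiarmid and M\"uller~\cite{MM}, who showed that disk graphs and segment graphs can need doubly exponential integer coordinates. They express a chain of arithmetic constructions by strict conditions of the form ``this point lies on that side of that line'', with only linearly many points and lines. They then give each point and each line a bounded number of geometric objects, from any realization of which the points and lines can be recovered. The first step has its roots in work of Mn\"ev~\cite{Mnev}, Shor~\cite{Shor}, Jaggi et al.~\cite{JMSW}, and Goodman, Pollack and Sturmfels~\cite{GPS}.

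The obstacle for links lies in the second step. Earlier work on straight objects in space prescribes either a projection~\cite{PPW} or incidences between simplices~\cite{AKM}. A link type prescribes neither. The points and lines therefore have to be recovered by means of isotopy invariants.

\subsection{Statement of results}

Links are tame, and algorithms receive them as diagrams. We write $|L|$ for the number of components of $L$, and $\stick(L)$ for the least number of edges of a polygonal link in $\R^3$ isotopic to $L$. Clearly $\stick(L)\ge 3|L|$, with equality if and only if $L$ can be built from triangles.

The class $\ER$ consists of the problems that reduce in polynomial time to the existential theory of the reals. It contains NP; see~\cite{SCM} for a survey.

\begin{theorem}\label{thm:stick}
It is $\ER$-hard to decide whether a link $L$ satisfies $\stick(L)=3|L|$.
\end{theorem}

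In particular, deciding whether $\stick(L)\le n$ is NP-hard, and it is not in NP unless $\mathrm{NP}=\ER$. We do not claim membership in $\ER$. One can guess a polygon, but one must then certify that it has the given link type, and we know of no short certificate for that in general (compare~\cite{Lac26}).

A split union of $r$ copies of $L$ has stick number $3r|L|$ if $\stick(L)=3|L|$, and at least $3r|L|+r$ otherwise. For fixed $\varepsilon>0$ we can take $r$ polynomial in $|L|$ with $r>2(r|L|)^{1-\varepsilon}$. This gives:

\begin{corollary}
For every $\varepsilon>0$ it is $\ER$-hard to approximate $\stick(L)$ within an additive error of $|L|^{1-\varepsilon}$.
\end{corollary}

Let $h(L)$ be the least $H$ such that $L$ has a realization with $\stick(L)$ edges and all vertices in $\{-H,\dots,H\}^3$. Let $h(n)$ be the maximum of $h(L)$ over all links with $\stick(L)\le n$.

\begin{theorem}\label{thm:grid}
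$h(n)=2^{2^{\Theta(n)}}$.
\end{theorem}

So writing down the vertices of an optimal polygon can take exponentially many bits. Our remaining results concern circles and lines.

\begin{theorem}\label{thm:round}
It is $\ER$-hard to decide whether a link is isotopic to a union of round circles in $\R^3$. The same holds for unions of great circles in $S^3$.
\end{theorem}

Two finite sets of pairwise disjoint lines in $\RP^3$ are \emph{rigidly isotopic} if one can be moved to the other through sets of pairwise disjoint lines. Such configurations of skew lines are usually told apart by invariants of the link that they form~\cite{CP,VD}. We show that no such invariant can be complete.

\begin{theorem}\label{thm:lines}
There are two finite sets of pairwise disjoint lines in $\RP^3$ that are isotopic as links but not rigidly isotopic, even when labels and orientations are ignored.
\end{theorem}

\subsection{Overview of the paper and ideas of the proofs}

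Section~\ref{sec:sign} collects what we need about points and lines, in the language of sign matrices. Its results are reformulations of known ones.

Our main tool is Lemma~\ref{lem:triple} in Section~\ref{sec:flat}. If three triangles are pairwise unlinked and have nonzero triple linking number, as the Borromean rings do, then that number is the sign of the determinant of their normal vectors. A link type can thus impose orientation conditions on vectors in $\R^3$.

In Section~\ref{sec:sticks} we use one triangle for each line and two for each point. The two triangles of a point form Borromean rings with the triangle of every line. The normal of the latter recovers the line, and the cross product of the other two normals recovers the point. This gives Theorem~\ref{thm:stick} and the lower bound in Theorem~\ref{thm:grid}.

In Section~\ref{sec:lines} we prove Theorems~\ref{thm:round} and~\ref{thm:lines} by weaving together the two rulings of a quadric. Here ordinary linking numbers suffice. Section~\ref{sec:ub} contains the upper bound in Theorem~\ref{thm:grid}.

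\section{Sign matrices}\label{sec:sign}

A \emph{sign matrix} has entries $\pm1$. For such a matrix $M$, let $\Rcal_d(M)$ be the space of real matrices of rank at most $d$ with sign pattern $M$. These are the matrices $(x_i\cdot y_j)$ with $x_i,y_j\in\R^d$ and $\sign(x_i\cdot y_j)=M_{ij}$. Multiplying rows and columns by positive numbers keeps a matrix in its path component of $\Rcal_d(M)$.

A \emph{wiring diagram} $W$ consists of $m\ge3$ graphs of piecewise linear functions $\R\to\R$, called wires. Any two wires meet exactly once and cross there, and no three share a point. We number the wires from top to bottom at the far left. There are $\binom{m+1}{2}+1$ cells. The \emph{sign vector} of a cell has a $+$ for each wire below the cell and a $-$ for each wire above it.

A \emph{realization} of $W$ is a family of lines $Y=s_iX-t_i$, with $s_1<\dots<s_m$, whose cells have the same sign vectors. If one exists, $W$ is \emph{stretchable}. We use two consequences of Mn\"ev's universality theorem. For the first see also~\cite{Mat,Shor}, and for the second see also~\cite{JMSW}.

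\begin{theorem}[\cite{Mnev}]\label{thm:mnev}
It is $\ER$-hard to decide whether a wiring diagram is stretchable. Moreover, there is a wiring diagram whose realizations, taken modulo affine maps, form a disconnected space.
\end{theorem}

Let $M(W)$ be the matrix whose columns are the sign vectors of the cells of $W$, with an extra row $0$ in which all entries are $+$. Call a real matrix \emph{planar} if its entries have the form
\begin{equation}\label{eq:planar}
t_i-\alpha_js_i-\beta_j,\qquad\text{where } 0<s_0<s_1<\dots<s_m .
\end{equation}

\begin{lemma}\label{lem:wiring}
The space $\Rcal_3(M(W))$ is nonempty if and only if $W$ is stretchable. Each of its path components contains a planar matrix. For some $W$ it has more than one path component.
\end{lemma}

\begin{proof}
Given a realization, pick a point $(\alpha_j,-\beta_j)$ in each cell $j$. Take the matrix with row $0$ equal to $(1,\dots,1)$ and other entries $t_i-\alpha_js_i-\beta_j$. It lies in $\Rcal_3(M(W))$.

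Conversely, let $(x_i\cdot y_j)\in\Rcal_3(M(W))$. Rescale the $y_j$ to lie in the plane $x_0\cdot y=1$. Each of $x_1,\dots,x_m$ takes both signs on this plane, and so defines an oriented line in it. Every sign vector of $W$ occurs in this arrangement. No others do, because $m$ lines have at most $\binom{m+1}2+1$ cells.

Take as the upward direction a vector from the all-minus cell to the all-plus cell. Then no line is vertical, and the positive side of each line is its upper side. For $1\le k<m$, both the sign vector consisting of $k$ minuses followed by $m-k$ pluses and its negative occur. The slope of a segment joining these two cells separates the first $k$ slopes from the others. So the slopes are monotone, and after a reflection they increase. We have found a realization of $W$. Up to positive rescaling, our matrix comes from it as in the first paragraph.

Now choose $s_0<s_1$ and a large $t_0$, and move row $0$ linearly to $(t_0-\alpha_js_0-\beta_j)_j$. The row stays positive and the rank stays at most $3$. Adding a constant to all $s_i$ and adjusting the $\beta_j$ gives the form~\eqref{eq:planar}.

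Finally, the matrices above have rank exactly $3$, so their factorizations are unique up to $\mathrm{GL}_3(\R)$. We have therefore described a continuous map from $\Rcal_3(M(W))$ onto the space of realizations modulo affine maps. The last claim follows from Theorem~\ref{thm:mnev}.
\end{proof}

The next statement combines Theorem~3.2 and Lemma~3.3 of the arXiv version of~\cite{MM}.

\begin{theorem}[\cite{MM}]\label{thm:MM}
For every $k$ there is a set $S\subseteq\{-,+\}^m$, with $m\le12k+37$ and $|S|\le33k+103$, that has the following properties. Some arrangement of $m$ distinct oriented lines in $\R^2$ has all members of $S$ among the sign vectors of its cells. If the lines of such an arrangement have equations with integer coefficients of absolute value at most $H$, then $2^{9/2}H^6\ge2^{2^k}$.
\end{theorem}

We need a version for vectors.

\begin{lemma}\label{lem:big}
For every $k$ there is a sign matrix $M_k$ with $O(k)$ rows and columns such that $\Rcal_3(M_k)\ne\emptyset$ and the following holds. If $x_i,y_j\in\{-H,\dots,H\}^3$ and $(x_i\cdot y_j)$ has sign pattern $M_k$, then $H\ge2^{2^{\Omega(k)}}$.
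\end{lemma}

\begin{proof}
Take the members of $S$ as columns, and add a row $0$ of pluses. The arrangement in Theorem~\ref{thm:MM} shows that $\Rcal_3(M_k)\ne\emptyset$.

Let $x_i,y_j$ be as in the statement. For $i=1,\dots,m$ in turn, replace $x_i$ by $(3mH+1)x_i+v_i$ with $v_i\in\{0,\dots,m\}^3$. This changes no sign, because $|x_i\cdot y_j|\ge1$ and $|v_i\cdot y_j|\le3mH$. A line contains at most $m+1$ of the $(m+1)^3$ candidates, so we can make $x_0,\dots,x_m$ pairwise non-proportional. Their coordinates are now at most $H_1=5mH^2$ in absolute value.

Extend $x_0$ to a basis by two standard basis vectors $e,e'$. By Cramer's rule, a positive multiple of $x_i$ equals $A_ie+B_ie'+C_ix_0$, with integer coefficients of absolute value at most $2H_1^2$. The equations $A_iX+B_iY+C_i=0$, for $1\le i\le m$, define distinct oriented lines. With respect to them, the points $(e\cdot y_j,\,e'\cdot y_j)/(x_0\cdot y_j)$ have the sign vectors in $S$. Hence $2^{9/2}(2H_1^2)^6\ge2^{2^k}$, and the bound follows.
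\end{proof}

\section{Linking numbers of flat curves}\label{sec:flat}

Let $K_1,K_2,K_3$ be an oriented link whose pairwise linking numbers vanish. Milnor's \emph{triple linking number}~\cite{Milnor} is then an integer $\mu(K_1,K_2,K_3)$ that is invariant under isotopy. It is zero if one component bounds a disc that misses the other two.

Choose Seifert surfaces $D_1,D_2,D_3$ for the components, in general position. Travel once around $K_i$, and write down the letter $j$ or $j^{-1}$ at each positive or negative passage through $D_j$, for $j\ne i$. This gives a word $w_i$. Give each point of $D_1\cap D_2\cap D_3$ the sign of the determinant of the three positive normals there. We use the following special case of a formula of Mellor and Melvin. It also fixes our convention for the overall sign of $\mu$.

\begin{theorem}[\cite{MelMel}]\label{thm:mu}
If $w_1,w_2,w_3$ are trivial in the free group, then $\mu(K_1,K_2,K_3)$ is the sum of the signs of the points of $D_1\cap D_2\cap D_3$.
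\end{theorem}

Now let each $K_i$ be an oriented convex polygon in a plane $\Pi_i$. Let $D_i$ be the flat disc that it bounds. A \emph{normal} of $K_i$ is a nonzero vector $n_i\perp\Pi_i$ pointing to the side from which $K_i$ appears counterclockwise. Write $i\to j$ if $D_i\cap\Pi_j$ is nonempty and lies in the interior of $D_j$.

Howards~\cite{How} studied the intersection patterns of such discs for Brunnian links. What we need is the sign in the following lemma.

\begin{lemma}\label{lem:triple}
Let $K_1,K_2,K_3$ be disjoint oriented convex polygons with pairwise linking numbers zero, and put $\mu=\mu(K_1,K_2,K_3)$.
\begin{enumerate}
\item[(i)] If $\mu\ne0$, then $\sign\det(n_1,n_2,n_3)=\mu$.
\item[(ii)] If the normals are independent, the discs share an interior point, and $\to$ is a directed $3$-cycle, then $\mu\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First assume general position: the normals are independent, no vertex of one polygon lies in the plane of another, and the common point of the three planes lies on no $K_i$.

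If $K_i$ meets $\Pi_j$, it does so at the two ends of the segment $D_i\cap\Pi_j$, with opposite signs. Since the linking number is zero, both ends lie in $D_j$ or neither does. So $K_i$ passes through $D_j$ twice if $i\to j$, and misses $D_j$ otherwise. If $D_i$ meets $D_j$, then the collinear segments $D_i\cap\Pi_j$ and $D_j\cap\Pi_i$ overlap. They have no common endpoint, so exactly one of $i\to j$ and $j\to i$ holds.

Suppose that the three discs have no common point. If $w_i$ involves at most one letter, it is trivial. If it involves both letters $j$ and $k$, then $D_i\cap D_j$ and $D_i\cap D_k$ are disjoint chords of $D_i$. Their ends do not alternate along $K_i$, so again $w_i$ is trivial. By Theorem~\ref{thm:mu}, $\mu=0$.

Suppose that the discs have a common point. It is unique, and $\to$ is a tournament. If the tournament is transitive, let $i$ be its source. The other two polygons miss $D_i$, so $\mu=0$. If the tournament is cyclic, each word consists of one letter and its inverse. Theorem~\ref{thm:mu} then gives $\mu=\sign\det(n_1,n_2,n_3)$.

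This proves both parts in general position. We can always reach general position by arbitrarily small rigid motions of the polygons, and these preserve $\mu$ and the hypotheses of (ii). It only remains to exclude $\det(n_1,n_2,n_3)=0$ in (i). In that case the motions could be chosen to give the determinant either sign, contradicting what we have proved.
\end{proof}

For round circles the ordinary linking number has a similar description. Normals are defined as for polygons.

\begin{lemma}\label{lem:circles}
Let $C,C'$ be disjoint oriented round circles with centres $c,c'$ and normals $n,n'$. If $\lk(C,C')\ne0$, then
\[
\lk(C,C')=\sign\big(n'\cdot(c\times n)+n\cdot(c'\times n')\big).
\]
\end{lemma}

\begin{proof}
The planes of the circles meet in a line with direction $d=n\times n'$. The circles cut out two intervals on this line, whose ends alternate. The midpoints of the intervals are the orthogonal projections of $c$ and $c'$. Let $z$ be the point at which $C'$ crosses the disc of $C$. It is the end of the second interval that lies in the first, so $d\cdot(z-c')$ has the sign of $d\cdot(c-c')$.

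The direction of $C'$ at $z$ is $n'\times(z-c')$, and its inner product with $n$ is $d\cdot(z-c')$. Hence $\lk(C,C')=\sign\det(n,n',c-c')$. Expanding the determinant gives the formula.
\end{proof}

\section{The lower bounds for sticks}\label{sec:sticks}

In this section an \emph{arrangement} is a finite family of oriented simple closed curves on $S^2$, each invariant under the antipodal map. Any two curves meet in exactly two points and cross there, and no three share a point. We identify arrangements that differ by an orientation-preserving homeomorphism of $S^2$. An arrangement is \emph{straight} if its curves can be taken to be great circles. Every arrangement of three curves is straight, as it cuts the sphere like an octahedron. See~\cite{BLSWZ} for background.

For curves $e,f$, let $x(e,f)$ be the point where $f$ passes from the right of $e$ to its left. Put $\chi(e,f,g)=+1$ if $x(e,f)$ lies to the left of $g$, and $-1$ otherwise. For great circles with normals $n_e$, the point $x(e,f)$ has direction $n_e\times n_f$. In that case $\chi(e,f,g)=\sign\det(n_e,n_f,n_g)$.

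Let $M$ be a sign matrix. An arrangement $\Acal$ \emph{encodes} $M$ if it consists of a curve $b_i$ for each row and two curves $a_j,c_j$ for each column, and
\[
\chi(a_j,c_j,b_i)=M_{ij}\qquad\text{for all } i,j .
\]
We turn such an arrangement into a link diagram. Order the curves with the $a_j$ first, the $b_i$ next and the $c_j$ last, each group by index. At both crossings of two curves the earlier curve passes under the later one, except that $c_j$ passes under $a_j$ for each $j$. Call the resulting oriented link $L(\Acal)$.

\begin{lemma}\label{lem:build}
Let $\Acal$ be straight, with normals $n_e$. Then $L(\Acal)$ is realized by triangles $T_e$ with normals $n_e$ whose discs contain the origin in their interiors. Moreover $e\to f$ whenever $e$ passes under $f$.
\end{lemma}

\begin{proof}
We place $T_e$ around the origin in the plane $n_e^\perp$, so that radial projection maps it onto the curve $e$. Let $\ell_{ef}=n_e^\perp\cap n_f^\perp$. These lines are distinct for distinct pairs $\{e,f\}$. It suffices to ensure that, whenever $e$ passes under $f$, the triangle $T_e$ meets both rays of $\ell_{ef}$ nearer to the origin than $T_f$ does.

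For the curves $b_i$ and $c_j$ take any triangles around the origin. Scale them so that they lie in disjoint concentric shells, in the given order. Let $R$ exceed the radii of all these shells.

Next treat the curves $a_j$ in decreasing order. Choose orthonormal coordinates in $n_{a_j}^\perp$ with first axis $\ell_{a_jc_j}$. Let $T_{a_j}$ have the vertices
\[
(-4R,-\eta),\qquad(4R,-\eta),\qquad(0,\eta),
\]
where $\eta>0$. It meets the first axis at $\pm2R$, which is farther out than $T_{c_j}$. A line through the origin at angle $\theta\ne0$ to that axis meets $T_{a_j}$ within distance $\eta/|\sin\theta|$ of the origin. All later triangles are already fixed. So for small $\eta$ the requirement holds for every later curve $f\ne c_j$.
\end{proof}

\begin{lemma}\label{lem:recover}
Let $\Acal$ encode $M$, and let $L(\Acal)$ be realized by triangles with normals $\nu_e$. Then
\[
\sign\big(\nu_{b_i}\cdot(\nu_{a_j}\times\nu_{c_j})\big)=M_{ij}\qquad\text{for all } i,j .
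\]
\end{lemma}

Here the triangles receive their labels and orientations from an isotopy to $L(\Acal)$. We do not assume that $\Acal$ is straight.

\begin{proof}
The three curves $a_j,b_i,c_j$ form a straight arrangement. By Lemma~\ref{lem:build}, their sublink has a model by triangles around the origin with $a_j\to b_i\to c_j\to a_j$. Its pairwise linking numbers are therefore zero. By both parts of Lemma~\ref{lem:triple}, applied to the model,
\[
\mu(a_j,c_j,b_i)=\chi(a_j,c_j,b_i)=M_{ij}.
\]
These numbers are isotopy invariants. So part (i), applied to the given realization, yields $\sign\det(\nu_{a_j},\nu_{c_j},\nu_{b_i})=M_{ij}$.
\end{proof}

For the reduction we have to construct $\Acal$ without knowing any coordinates.

\begin{lemma}\label{lem:encode}
From a wiring diagram $W$ one can compute in polynomial time an arrangement $\Acal$ that encodes $M(W)$ and is straight if $W$ is stretchable.
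\end{lemma}

\begin{proof}
Draw $W$ on the upper hemisphere, with the ends of each wire at antipodal points, and add the antipodal image of the drawing. The wires close up to curves $b_1,\dots,b_m$. Let $b_0$ be the equator. Orient these curves so that cell $j$ lies to the left of $b_i$ exactly when $M(W)_{ij}=+1$. If $W$ is stretchable, central projection shows that this arrangement is straight.

A \emph{companion} of a curve $b$ is added as follows. Choose a point $z$ of $b$ that is not a crossing. Draw a new curve very close to $b$ that crosses $b$ at $z$ and $-z$. It runs on one side of $b$ along one half, and on the other side along the other half. The new arrangement depends only on the edge containing $z$ and on the choice of side. If the old arrangement consists of great circles, a small rotation of $b$ about the axis through $z$ produces the companion. So adding a companion preserves straightness.

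For each cell $j$ of $W$ choose a corner on the sphere, where curves $b_k$ and $b_l$ cross. Add a companion $a_j$ of $b_k$ and then a companion $c_j$ of $b_l$. Choose their sides so that both pass this corner on the side of the cell. They then cross inside cell $j$. Orient them so that this crossing is $x(a_j,c_j)$. Now $\chi(a_j,c_j,b_i)=M(W)_{ij}$ for all $i$.

There are $O(m^2)$ steps, and each is a simple update of a plane graph with $O(m^4)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stick}]
Given $W$, compute $\Acal$ by Lemma~\ref{lem:encode} and put $L=L(\Acal)$. If $W$ is stretchable, then $\stick(L)=3|L|$ by Lemma~\ref{lem:build}. If $\stick(L)=3|L|$, then Lemma~\ref{lem:recover} provides a matrix in $\Rcal_3(M(W))$, so $W$ is stretchable by Lemma~\ref{lem:wiring}. Now apply Theorem~\ref{thm:mnev}.
\end{proof}

\begin{lemma}\label{lem:lb}
$h(n)\ge2^{2^{\Omega(n)}}$.
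\end{lemma}

\begin{proof}
Take $M_k$ from Lemma~\ref{lem:big} and a matrix $(x_i\cdot y_j)\in\Rcal_3(M_k)$. Put $n_{b_i}=x_i$, and choose $n_{a_j},n_{c_j}$ with cross product $y_j$. After a small perturbation, any three of these vectors are independent. They then define a straight arrangement $\Acal$ that encodes $M_k$. By Lemma~\ref{lem:build}, the link $L=L(\Acal)$ has $\stick(L)=3|L|=O(k)$.

Consider a realization of $L$ with $3|L|$ edges and vertices in $\{-H,\dots,H\}^3$. Every component is a triangle. The cross product of two consecutive edges is an integer normal with coordinates at most $8H^2$ in absolute value. By Lemma~\ref{lem:recover} we obtain integer vectors with sign pattern $M_k$ and coordinates at most $128H^4$. Lemma~\ref{lem:big} gives $H\ge2^{2^{\Omega(k)}}$. Since $h(n)$ is nondecreasing, the claim follows.
\end{proof}

\section{The constructions for circles and lines}\label{sec:lines}

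An oriented line $\ell$ in $\RP^3$ is an oriented plane through the origin of $\R^4$, and so corresponds to an oriented great circle in $S^3$. For lines with positive orthonormal bases $v_1,v_2$ and $v_1',v_2'$, put
\[
[\ell,\ell']=-\det(v_1,v_2,v_1',v_2').
\]
Using other positive bases multiplies this by a positive factor for each line. The lines are disjoint if and only if $[\ell,\ell']\ne0$. We orient $S^3$ so that the sign of $[\ell,\ell']$ is then the linking number of the great circles. The bracket is bilinear in $v_1\wedge v_2$ and $v_1'\wedge v_2'$, so a matrix of brackets has rank at most $6$.

Use coordinates $(x,y,z,u)$ and let $Q=yu-xz$. The quadric $Q=0$ is a torus in $\RP^3$ that separates $Q>0$ from $Q<0$. It contains two families of lines,
\[
\{x=su,\ y=sz\}\quad(s\in\R)\qquad\text{and}\qquad\{z=\lambda u,\ y=\lambda x\}\quad(\lambda\in\R).
\]
We orient them by the parameters $(z,u)$ and $(x,u)$ respectively. Lines of one family are disjoint. Lines of different families cross once, at $(s:s\lambda:\lambda:1)$.

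Let $N$ be a sign matrix. Take a line of the first family for each row, with $s$ increasing, and a line of the second family for each column, with $\lambda$ increasing. At the crossing of row $r$ and column $b$, push the row slightly to the side where $\sign Q=N_{rb}$. This gives a link $V(N)$ in $\RP^3$.

The admissible parameters form a connected set, so the isotopy type of $V(N)$ depends only on $N$. Its preimage $\widetilde V(N)$ in $S^3$ is given by an explicit grid diagram on an unknotted torus. Flattening the torus produces an ordinary diagram of $\widetilde V(N)$ in polynomial time. Weaving patterns of lines were studied, in a fixed projection, by Pach, Pollack and Welzl~\cite{PPW}.

\begin{lemma}\label{lem:weave}
Let $(s_r)$ and $(\lambda_b)$ be nondecreasing real sequences, and let $f_r,g_b$ be polynomials of degree at most two. Suppose that
\[
Z=\big(f_r(\lambda_b)-g_b(s_r)\big)_{r,b}
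\]
has sign pattern $N$. Then $V(N)$ is isotopic to a union of lines $\ell_r,\ell'_b$. Moreover, these can be chosen so that $([\ell_r,\ell'_b])$ lies in the same path component of $\Rcal_6(N)$ as $Z$.
\end{lemma}

\begin{proof}
Every matrix of this form is a difference of two matrices of rank at most $3$. By a small continuous change we may therefore assume that both sequences increase strictly.

For a row with data $s$ and $f(\lambda)=A_0+A_1\lambda+A_2\lambda^2$, take the line with basis
\[
v_1=(-\varepsilon A_2,\ s+\varepsilon A_1,\ 1,\ 0),\qquad v_2=(s,\ \varepsilon A_0,\ 0,\ 1).
\]
For a column with data $\lambda$ and $g(s)=B_0+B_1s+B_2s^2$, take the line with basis
\[
v_1'=(1,\ \lambda+\varepsilon B_1,\ -\varepsilon B_2,\ 0),\qquad v_2'=(0,\ \varepsilon B_0,\ \lambda,\ 1).
\]
At $\varepsilon=0$ these are the lines on the quadric. For small $\varepsilon>0$ they lie in a collar of the quadric and project to a grid isotopic to the original one. We have
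\[
Q(\lambda v_1+v_2)=\varepsilon f(\lambda),\qquad Q(sv_1'+v_2')=\varepsilon g(s).
\]
So at the crossing, the height of the row above the column has the sign of $f(\lambda)-g(s)$. The lines therefore realize $V(N)$.

Next,
\[
\lambda v_1+v_2-sv_1'-v_2'=\varepsilon\,(-A_2\lambda,\ A_0+A_1\lambda-B_0-B_1s,\ B_2s,\ 0).
\]
Substituting this vector for $v_2$ does not change the determinant, and gives
\[
-\det(v_1,v_2,v_1',v_2')=\varepsilon\big(f(\lambda)-g(s)\big)+O(\varepsilon^2).
\]
Dividing by $\varepsilon$ and letting $\varepsilon$ tend to $0$ gives a path in $\Rcal_6(N)$ that ends at $Z$.
\end{proof}

Apply the lemma to a single entry, with $f=\pm1$ and $g=0$. It shows that, for every $N$, row $r$ and column $b$ have linking number $N_{rb}$ in $\widetilde V(N)$. With the bases above at $\varepsilon=0$, two rows have bracket $(s-s')^2$ and two columns have bracket $-(\lambda-\lambda')^2$. So two rows have linking number $+1$, and two columns have linking number $-1$.

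To pass from rank $6$ to rank $3$ we use a familiar doubling device three times; compare Kang and M\"uller~\cite{KM}. Given $M$, define a sign matrix $M^*$ as follows.
\begin{itemize}
\item The rows are the triples $(i,\sigma,\tau)$ with $\sigma,\tau=\pm1$, where $i$ is a row of $M$ or a new symbol $*$. They are ordered lexicographically, with $*$ first.
\item The first two columns have the entries $\sigma$ and $\tau$.
\item The remaining columns are the pairs $(j,\rho)$, where $j$ is a column of $M$ and $\rho=\pm1$. The entry is $M_{ij}$ if $i\ne*$, and $\rho$ if $i=*$.
\end{itemize}

\begin{lemma}\label{lem:double}
There is a continuous map $\Phi:\Rcal_6(M^*)\to\Rcal_3(M)$ with the following property. For every planar matrix $P\in\Rcal_3(M)$ there is a matrix $Z\in\Rcal_6(M^*)$, of the form in Lemma~\ref{lem:weave}, such that $\Phi(Z)$ lies in the path component of $P$.
\end{lemma}

\begin{proof}
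Take a matrix in $\Rcal_6(M^*)$. Let $U^+$ and $U^-$ be its rows $(i,\sigma,+1)$ and $(i,\sigma,-1)$, with entries $p>0$ and $-q<0$ in the second column. Replace each such pair by the single row $qU^++pU^-$. The new rows vanish in the second column and keep their signs in all other columns. They lie in a proper subspace of the old row space, so the rank drops. Delete the second column.

Eliminate $\sigma$ and the first column in the same way. Then, with the roles of rows and columns exchanged, eliminate $\rho$ and the row $*$. The result lies in $\Rcal_3(M)$ and depends continuously on the input. This defines $\Phi$.

Let $P$ be given by~\eqref{eq:planar}, and put $s_*=t_*=0$. Give row $(i,\sigma,\tau)$ the parameter $s_i$. Give the columns the parameters $\lambda=0,1,2,\dots$ in order. For small $\delta>0$ set
\[
f_{(i,\sigma,\tau)}(\lambda)=s_it_i\,\lambda(\lambda-1)+\delta^2\big(\sigma(1-\lambda)+\tau\lambda\big).
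\]
For the first two columns set $g=0$. For the column $(j,\rho)$, with parameter $\lambda\ge2$, set
\[
g_{(j,\rho)}(s)=\lambda(\lambda-1)(\alpha_js^2+\beta_js)-\rho\delta .
\]
The resulting matrix $Z$ has entries $\delta^2\sigma$ and $\delta^2\tau$ in its first two columns. Its other entries are
\[
\lambda(\lambda-1)\,s_i\,(t_i-\alpha_js_i-\beta_j)+\rho\delta+\delta^2\big(\sigma(1-\lambda)+\tau\lambda\big).
\]
For small $\delta$ its sign pattern is $M^*$. In each of the three eliminations the two weights are equal, so all terms involving $\tau$, $\sigma$ or $\rho$ cancel. Hence $\Phi(Z)$ is $P$ with its rows and columns multiplied by positive numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Given a wiring diagram $W$, let $M=M(W)$ and $L=\widetilde V(M^*)$. If $W$ is stretchable, then $L$ is isotopic to a union of great circles, by Lemmas~\ref{lem:wiring}, \ref{lem:double} and~\ref{lem:weave}. Stereographic projection from a point off the link turns great circles into round circles.

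Suppose now that $L$ is realized by round circles. The expression in Lemma~\ref{lem:circles} is bilinear in the vectors $(n,c\times n)$ and $(n',c'\times n')$ of $\R^6$. Evaluating it on rows and columns shows that $\Rcal_6(M^*)\ne\emptyset$. So $\Rcal_3(M)\ne\emptyset$ by Lemma~\ref{lem:double}, and $W$ is stretchable. Theorem~\ref{thm:mnev} gives both statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
By Lemma~\ref{lem:wiring} there are a matrix $M=M(W)$ and two planar matrices in different path components of $\Rcal_3(M)$. Lemma~\ref{lem:double} turns these into matrices $Z,Z'$. As $\Phi$ is continuous, $Z$ and $Z'$ lie in different path components of $\Rcal_6(M^*)$.

The rows of $M$ are distinct, and so are its columns. Hence the same holds for $M^*$. Form $N$ by replacing each row and each column of $M^*$ by a block of consecutive copies, where all block sizes are different and at least two. Repeat the data of $Z$ and $Z'$ accordingly. Lemma~\ref{lem:weave} gives sets of lines $X$ and $X'$, both isotopic to $V(N)$. For any choice of one line from each block, the brackets of rows with columns form a matrix in $\Rcal_6(M^*)$. It lies in the component of $Z$ for $X$, and in that of $Z'$ for $X'$.

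Call two lines $e,f$ \emph{twins} if $\lk(e,g)\lk(f,g)$ is the same for all other lines $g$. This notion does not depend on orientations. Lines in the same block are twins. Two rows from different blocks are not, since another row gives the product $+1$ and some column gives $-1$. The same argument applies to two columns. A row $r$ and a column $b$ are not twins either: a copy of $r$ gives the product $N_{rb}$, and a copy of $b$ gives $-N_{rb}$. So two lines are twins exactly when they lie in the same block.

Suppose that a rigid isotopy takes $X$ to $X'$. It preserves twins, and the block sizes are different, so it takes each block to the corresponding block. The linking number of two lines depends only on their blocks and is nonzero. The isotopy therefore preserves all of our orientations or reverses them all, and reversing them all changes no bracket.

Now follow one line from each block during the isotopy. Their brackets trace a path in $\Rcal_6(M^*)$ from the component of $Z$ to that of $Z'$. This is a contradiction.
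\end{proof}

\section{Proof of the upper bound}\label{sec:ub}

We use the following result of Basu, Pollack and Roy.

\begin{theorem}[\cite{BPR}]\label{thm:BPR}
Let $U\subseteq\R^k$ be defined by finitely many strict polynomial inequalities of degree at most $d$, where $d\ge2$, with integer coefficients of bit size at most $B$. Then every connected component of $U$ contains a rational point whose numerators and denominators have bit size $B\,d^{O(k)}$.
\end{theorem}

Together with Lemma~\ref{lem:lb}, the next lemma proves Theorem~\ref{thm:grid}.

\begin{lemma}
$h(n)\le2^{2^{O(n)}}$.
\end{lemma}

\begin{proof}
Take a polygonal link with $n\ge4$ edges, and perturb it so that no four vertices are coplanar. Prescribe the orientation of every quadruple of vertices. This gives strict inequalities of degree $3$ in $3n$ variables, with coefficients $\pm1$. Every solution defines an embedded polygonal link, and solutions in the same connected component define isotopic links.

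By Theorem~\ref{thm:BPR}, our component contains a rational point of bit size $2^{O(n)}$. Multiply all its coordinates by the product of the $3n$ denominators. The result is an integer realization of the same link, with $n$ edges and coordinates of absolute value at most $2^{2^{O(n)}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} M. Abrahamsen, L. Kleist and T. Miltzow. Geometric embeddability of complexes is $\exists\mathbb R$-complete. In \emph{Proc. SoCG 2023}, LIPIcs 258, 1:1--1:19.

\bibitem{ABGW} C. Adams, B. Brennan, D. Greilsheimer and A. Woo. Stick numbers and composition of knots and links. \emph{J. Knot Theory Ramifications} 6 (1997), 149--161.

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{J. ACM} 43 (1996), 1002--1045.

\bibitem{BLSWZ} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler. \emph{Oriented Matroids}, second edition. Cambridge University Press, 1999.

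\bibitem{Calvo} J. A. Calvo. Geometric knot spaces and polygonal isotopy. \emph{J. Knot Theory Ramifications} 10 (2001), 245--267.

\bibitem{CP} H. Crapo and R. Penne. Chirality and the isotopy classification of skew lines in projective 3-space. \emph{Adv. Math.} 103 (1994), 1--106.

\bibitem{GPS} J. E. Goodman, R. Pollack and B. Sturmfels. The intrinsic spread of a configuration in $\mathbb R^d$. \emph{J. Amer. Math. Soc.} 3 (1990), 639--651.

\bibitem{How} H. N. Howards. Convex Brunnian links. \emph{J. Knot Theory Ramifications} 15 (2006), 1131--1140.

\bibitem{JMSW} B. Jaggi, P. Mani-Levitska, B. Sturmfels and N. White. Uniform oriented matroids without the isotopy property. \emph{Discrete Comput. Geom.} 4 (1989), 97--100.

\bibitem{Jin} G. T. Jin. Polygon indices and superbridge indices of torus knots and links. \emph{J. Knot Theory Ramifications} 6 (1997), 281--289.

\bibitem{KM} R. J. Kang and T. M\"uller. Sphere and dot product representations of graphs. \emph{Discrete Comput. Geom.} 47 (2012), 548--568.

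\bibitem{KR} A. Kolpakov and I. Rivin. Discriminant varieties for stick knots and links. arXiv:2608.01277, 2026.

\bibitem{Lac17} M. Lackenby. Some conditionally hard problems on links and 3-manifolds. \emph{Discrete Comput. Geom.} 58 (2017), 580--595.

\bibitem{Lac26} M. Lackenby. A polynomial upper bound on Reidemeister moves for each link type. arXiv:2602.09923, 2026.

\bibitem{Mat} J. Matou\v{s}ek. Intersection graphs of segments and $\exists\mathbb R$. arXiv:1406.2636, 2014.

\bibitem{MM} C. McDiarmid and T. M\"uller. Integer realizations of disk and segment graphs. \emph{J. Combin. Theory Ser. B} 103 (2013), 114--143. arXiv:1111.2931.

\bibitem{MelMel} B. Mellor and P. Melvin. A geometric interpretation of Milnor's triple linking numbers. \emph{Algebr. Geom. Topol.} 3 (2003), 557--568.

\bibitem{MSS} A. de Mesmay, M. Schaefer and E. Sedgwick. Link crossing number is NP-hard. \emph{J. Knot Theory Ramifications} 29 (2020), 2050043.

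\bibitem{Milnor} J. Milnor. Link groups. \emph{Ann. of Math.} 59 (1954), 177--195.

\bibitem{Mnev} N. E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--544.

\bibitem{Negami} S. Negami. Ramsey theorems for knots, links and spatial graphs. \emph{Trans. Amer. Math. Soc.} 324 (1991), 527--541.

\bibitem{PPW} J. Pach, R. Pollack and E. Welzl. Weaving patterns of lines and line segments in space. \emph{Algorithmica} 9 (1993), 561--571.

\bibitem{SCM} M. Schaefer, J. Cardinal and T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006, 2024.

\bibitem{Shor} P. W. Shor. Stretchability of pseudolines is NP-hard. In \emph{Applied Geometry and Discrete Mathematics}, DIMACS Ser. 4, Amer. Math. Soc., 1991, 531--554.

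\bibitem{VD} O. Ya. Viro and Yu. V. Drobotukhina. Configurations of skew lines. \emph{Leningrad Math. J.} 1 (1990), 1027--1050.

\end{thebibliography}

\end{document}
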